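\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz,lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\0}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\newcommand{\del}{\mathsf{Delete}}
\newcommand{\delsave}{\mathsf{DelSave}}
\newcommand{\omt}{\mathsf{Omit}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\sco}{\mathsf{sc}}
\newcommand{\case}[1]{\smallskip\noindent\underline{\emph{Case} #1:}}

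\title{Weak Degeneracy of Planar Graphs with Availability $\sqrt{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bernshteyn, Lee, and Smith-Roberge proved that planar graphs are weakly $4$-degenerate, so they can be colored from lists of size $5$ by a greedy procedure that is fixed before the lists are known. Dvo\v{r}\'ak and Smith-Roberge showed that the procedure can be made to offer $2^{1/7}$ choices per vertex, in geometric mean. We raise this constant to $2^{1/2}$. Consequently, an $n$-vertex planar graph has at least $2^{n/2}$ DP-colorings from lists of size $5$, and it stays colorable when the lists on a suitable fixed set of at least $n/3$ vertices have size $4$ (the previous bound was $0.06n$). The same holds for graphs with no $K_5$ minor. We also show that the constants $2^{1/2}$ and $1/3$ cannot be raised above $144^{1/9} < 1.74$ and $7/9$ respectively. In particular, the base $2$ of the Birkhoff--Lewis bound cannot be attained in this setting.
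\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges, and $\N \defeq \set{0,1,2,\ldots}$. Suppose that the vertices of a graph are colored one at a time from given lists. Coloring a vertex $u$ may cost each of its neighbors a color. However, if $u$ has more colors left than a neighbor $w$, then the color of $u$ can be picked so that $w$ loses nothing. Bernshteyn and Lee \cite{BL} turned this remark into the following definition, in which $f(v) + 1$ stands for the number of colors left at $v$.

\begin{definition}[Weak degeneracy \cite{BL}]
Let $G$ be a graph and let $f \colon V(G) \to \N$. We call $f(v)$ the \emphd{value} of $v$. The operation $\del(u)$ removes $u$ and lowers the value of each of its neighbors by $1$. If $w$ is a neighbor of $u$ with $f(u) > f(w)$, the operation $\delsave(u,w)$ does the same, except that the value of $w$ is unchanged; we then say that $u$ \emphd{saves} $w$. An operation is \emphd{legal} if it leaves all values nonnegative. A \emphd{removal sequence} for $(G,f)$ is a sequence of legal operations that removes every vertex. If one exists, $G$ is \emphd{weakly $f$-degenerate}. We identify $d \in \N$ with the constant function.
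\end{definition}

A weakly $d$-degenerate graph is $(d+1)$-list-colorable, and this extends to online list-coloring and to the DP-coloring of Dvo\v{r}\'ak and Postle \cite{DP}; see \cite{BL}. The next result therefore strengthens Thomassen's theorem \cite{Tho94} on $5$-list-coloring. By an example of Voigt \cite{Voigt}, the number $4$ in it cannot be lowered.

\begin{thm}[Bernshteyn--Lee--Smith-Roberge \cite{BLS}]\label{thm:BLS}
Every planar graph is weakly $4$-degenerate.
\end{thm}

Davies and Smith-Roberge \cite{DaS} proved a version of Theorem~\ref{thm:BLS} with smaller values at vertices that lie on no short cycle. They also proposed a way to measure how much freedom a removal sequence leaves.

\begin{definition}[Availability \cite{DaS}]
If $f$ is the current function, the \emphd{availability} of $\del(u)$ is $f(u) + 1$, and that of $\delsave(u,w)$ is $f(u) - f(w)$. Given a removal sequence, we write $\av(u)$ for the availability of the operation that removes $u$. An $n$-vertex graph $G$ is \emphd{$\alpha$-availably weakly $d$-degenerate} if some removal sequence for $(G,d)$ has $\prod_u \av(u) \geq \alpha^n$.
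\end{definition}

The coloring procedure always has at least $\av(u)$ choices at $u$. Hence such a graph has at least $\alpha^n$ colorings from any lists of size $d+1$, for DP-coloring as well as list-coloring \cite{DaS}. Thomassen \cite{Tho07} showed that planar graphs have at least $2^{n/9}$ list-colorings from lists of size $5$. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c \cite{BGGSZ} improved this to $5^{n/4}$ by the polynomial method, and Postle and Smith-Roberge \cite{PS} obtained an exponential bound for DP-coloring. An exponential form of Theorem~\ref{thm:BLS} itself was found recently:

\begin{thm}[Dvo\v{r}\'ak--Smith-Roberge \cite{DvS}]\label{thm:DvS}
Every planar graph is $2^{1/7}$-availably weakly $4$-degenerate.
\end{thm}

It is deduced in \cite{DvS} that every $n$-vertex planar graph has a set of at least $0.06n$ vertices, independent of the lists, on which lists of size $4$ suffice. Our main result replaces the exponent $1/7$ by $1/2$.

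\begin{thm}\label{thm:main}
Let $G$ be an $n$-vertex graph that is planar or, more generally, has no $K_5$ minor. Then there is a removal sequence for $(G,4)$ such that
\begin{equation}\label{eq:main}
2\,|\set{u : \av(u) = 2}| \,+\, 3\,|\set{u : \av(u) \geq 3}| \,\geq\, n.
\end{equation}
In particular, $G$ is $\sqrt{2}$-availably weakly $4$-degenerate.
\end{thm}

\begin{cor}\label{cor:main}
Let $G$ be an $n$-vertex graph with no $K_5$ minor.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item For every DP-cover with lists of size $5$, the graph $G$ has at least $2^{n/2}$ colorings.
\item There is a set $R$ of at least $n/3$ vertices such that $G$ is weakly $(4 - \mathbf{1}_R)$-degenerate, where $\mathbf{1}_R$ is the indicator function of $R$.
\end{enumerate}
\end{cor}

For list-colorings alone, the count $5^{n/4}$ from \cite{BGGSZ} is larger than the one in (i). For arbitrary DP-covers, the best earlier count we know of is the $2^{n/7}$ given by Theorem~\ref{thm:DvS}.

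How large can the availability be? Birkhoff and Lewis \cite{BiL} proved that a planar graph on $n \geq 3$ vertices has at least $60 \cdot 2^{n-3}$ ordinary $5$-colorings, and this is tight. One might hope that the same base $2$ is right for availability. We show that it is not.

\begin{thm}\label{thm:upper}
For every $k \geq 1$, there is a planar graph $G_k$ on $9k+3$ vertices such that:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item every removal sequence for $(G_k,4)$ has $\prod_u \av(u) < 92 \cdot 144^k$;
\item if $G_k$ is weakly $(4 - \mathbf{1}_R)$-degenerate, then $|R| \leq 7k+6$.
\end{enumerate}
\end{thm}

Thus the best availability constant for planar graphs lies between $\sqrt 2 \approx 1.414$ and $144^{1/9} \approx 1.737$, where previously it was known to lie between $2^{1/7} \approx 1.104$ and $2$. We do not determine it exactly.

The proof of Theorem~\ref{thm:main} uses the inductive setting of \cite{BLS}, which comes from the work of Dvo\v{r}\'ak, Lidick\'y, and Mohar \cite{DLM} and is also used in \cite{DvS}. As in \cite{Tho07}, the bound carried through the induction depends on the values on the outer face. We choose weights for which cutting the graph along a path of length at most $2$ costs nothing, so the inductive statement needs no exception beyond the one in \cite{BLS}. The reductions of \cite{BLS} remove only vertices of the outer face, and they are too wasteful for these weights when the degrees are small. In that situation we also remove inner vertices, often letting one of them save a neighbor that can then be postponed to the end.

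\section{The inductive statement}

For a set $X$ of vertices, $\deg_X(v)$ denotes the number of neighbors of $v$ in $X$. The \emphd{score} of an operation is $0$, $2$, or $3$ according as its availability is $1$, $2$, or at least $3$. For an integer-valued function $f$ defined on a superset of $V(G)$, let $\sco(G,f)$ be the largest total score of a removal sequence for $(G,f)$. We put $\sco(G,f) \defeq -\infty$ if there is no such sequence or if $f$ is negative at a vertex of $G$.

The next lemma collects standard facts. Parts (a) and (c) follow \cite{DvS}.

\begin{lemma}\label{lemma:basic}
Let $G$ be a graph and let $f$ be an integer-valued function on $V(G)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $H$ is a spanning subgraph of $G$ and $g \geq f$, then $\sco(H,g) \geq \sco(G,f)$.
\item If $X \subseteq V(G)$, then $\sco(G,f) \geq \sco(G[X],f) + \sco(G-X, f - \deg_X)$.
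\item If $f(v) \geq \deg(v)$, then $\sco(G,f) \geq \sco(G-v,f) + s$, where $s$ is the score of an operation of availability $f(v) - \deg(v) + 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), copy a removal sequence for $(G,f)$ step by step. Use $\del(u)$ in place of $\delsave(u,w)$ whenever $uw \notin E(H)$ or the current value of $w$ is larger in $H$ than in $G$. The inequality between the two functions persists, and no availability decreases. For (b), concatenate two removal sequences. For (c), remove all vertices of $G - v$ and then apply $\del(v)$.
\end{proof}

As in \cite{DvS}, we treat (c) as a third operation, $\omt(v)$. It requires $f(v) \geq \deg(v)$, has availability $f(v) - \deg(v) + 1$, and removes $v$ without changing any value.

For a plane graph $G$, let $\partial G$ be the subgraph formed by the vertices and edges on the outer face. Vertices of $\partial G$ are \emphd{outer}, and the others are \emphd{inner}.

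\begin{definition}[Canvases and weights]
A \emphd{canvas} is a triple $K = (G,S,f)$ such that:
\begin{itemize}[itemsep=0pt]
\item $G$ is a plane graph, and $S$ is empty or is the vertex set of a path in $\partial G$ with at most $3$ vertices;
\item $f$ maps $V(G) \setminus S$ to $\set{2,3,4}$ and equals $4$ on all inner vertices;
\item the set $I \defeq \set{v \in V(G) \setminus S : f(v) = 2}$ is independent, and no vertex of $I$ has $3$ neighbors in $S$.
\end{itemize}
We write $f_S \defeq f - \deg_S$ and $\sco(K) \defeq \sco(G-S,f_S)$. The \emphd{weight} of a vertex $v \notin S$ is
\[
\omega(v) \,\defeq\, \begin{cases}
1 & \text{if $v$ is inner},\\
0 & \text{if $v$ is outer and } f(v) = 2,\\
2 & \text{if $v$ is outer and } f(v) = 3,\\
3 & \text{if $v$ is outer and } f(v) = 4.
\end{cases}
\]
The weight $\omega(K)$ is $\sum_{v \notin S} \omega(v)$ if $|S| \leq 2$, and $\sum_{v \notin S} \omega(v) - 2$ if $|S| = 3$.
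\end{definition}

Note that $f_S \geq 0$ in every canvas, and that passing to a subgraph of $G$ never lowers the weight of a vertex.

\begin{thm}\label{thm:inductive}
Every canvas $K$ satisfies $\sco(K) \geq \omega(K)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:inductive}]
Call a graph $G$ \emph{good} if $\sco(G - Q, 4 - \deg_Q) \geq |V(G)| - |Q|$ for every clique $Q$ with $0 \leq |Q| \leq 3$.

Planar graphs are good. If $|Q| \leq 2$, draw $G$ with $G[Q]$ on the outer face and use the canvas $(G,Q,4)$. If $|Q| = 3$, it suffices to treat each component $Y$ of $G - Q$ separately. Draw $H \defeq G[Q \cup V(Y)]$ with $Q$ bounding the outer face and pick $u \in Q$. Then $(H - u,\, Q \setminus \set{u},\, 4 - \deg_{\set{u}})$ is a canvas of weight at least $|V(Y)|$.

Cubic graphs are also good, since deleting the vertices in any order gives availabilities of at least $2$. If two good graphs intersect in a clique of size at most $3$, then their union is good by Lemma~\ref{lemma:basic}(b), as we can start with the one that contains $Q$. Wagner's theorem \cite{Wagner}, \cite[Theorem 7.3.4]{Diestel} states that every edge-maximal graph with no $K_5$ minor and at least $4$ vertices is built from plane triangulations and copies of a certain cubic graph by repeated pasting along edges and triangles. All such graphs are therefore good. Taking $Q = \0$ and using Lemma~\ref{lemma:basic}(a), we obtain \eqref{eq:main}. Finally, an operation of score $s$ has availability at least $2^{s/2}$.
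\end{proof}

We shall twice use the following remark. Suppose that a sequence of $\del$ and $\delsave$ operations removing all vertices is run formally, without checking any inequalities. \emph{If all availabilities are positive, then it is a removal sequence.} Indeed, values never increase, so backward induction shows that every vertex has nonnegative value when it is removed, and hence at all earlier times.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) is immediate. For (ii), take the sequence from Theorem~\ref{thm:main} and let $R \defeq \set{u : \av(u) \geq 2}$. Then $|R| \geq n/3$ by \eqref{eq:main}. When the same sequence is run from $4 - \mathbf{1}_R$, the operation removing $u$ has availability at least $\av(u) - \mathbf{1}_R(u) \geq 1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inductive}}

\subsection{A minimal counterexample}

Let $K = (G,S,f)$ be a counterexample with $|V(G) \setminus S|$ minimum, subject to that with $|S|$ minimum, and subject to that with $|E(G)|$ maximum. A canvas that precedes $K$ in this order is called \emphd{smaller}. Clearly $V(G) \neq S$. Sections 3.1 and 3.2 are weighted versions of the opening steps of \cite{BLS}.

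Suppose that $G$ is the union of induced subgraphs $G_1$ and $G_2$. Put
\[
S_1 \defeq V(G_1) \cap S, \qquad S_2 \defeq V(G_2) \cap (V(G_1) \cup S), \qquad K_i \defeq (G_i,S_i,f).
\]
If no edge joins $V(G_1) \setminus S$ to $S \setminus S_1$, we call $(G_1,G_2)$ a \emphd{split}. For a split, Lemma~\ref{lemma:basic}(b) gives
\begin{equation}\label{eq:split}
\sco(K) \,\geq\, \sco(K_1) + \sco(K_2).
\end{equation}
So there is no split in which $K_1$ and $K_2$ are smaller canvases and $\omega(K_1) + \omega(K_2) \geq \omega(K)$. We call such a split \emphd{forbidden}.

\begin{claim}\label{c:conn}
$|S| \geq 2$ and $G$ is $2$-connected.
\end{claim}
\begin{proof}
If $G$ is disconnected, then a component containing $S$ and the rest of $G$ form a forbidden split. Suppose that $|S| \leq 1$. Choose an outer vertex $u \notin S$ such that $S \cup \set{u}$ is the vertex set of a path in $\partial G$. The operation $\del(u)$ on $(G-S,f_S)$ has availability at least $f(u)$, and so it has score at least $\omega(u)$. Applying the theorem to the smaller canvas $(G, S \cup \set{u}, f)$ yields $\sco(K) \geq \omega(K)$, a contradiction.

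Now let $u$ be a cut vertex. Let $G_1$ be induced by $u$ and a component of $G - u$ that meets $S$, and let $G_2$ be induced by $u$ and the other components. Since $G_1 - u$ lies in the outer face of $G_2$, the vertex $u$ is outer in $G_2$. At most one of $S_1$, $S_2$ has size $3$, and only if $|S| = 3$. Hence $(G_1,G_2)$ is a forbidden split.
\end{proof}

Thus $\partial G$ is a cycle. When $|S| = 3$, we write it as $u_1u_2u_3v_1 \ldots v_t$ with $S = \set{u_1,u_2,u_3}$, and we put $v_0 \defeq u_3$ and $v_{t+1} \defeq u_1$.

\subsection{Chords and short cycles}

\begin{claim}\label{c:tri}
No triangle has a vertex in its interior.
\end{claim}
\begin{proof}
Let $F$ be a triangle whose interior has vertex set $X \neq \0$. The smaller canvas $(G - X,S,f)$ has weight $\omega(K) - |X|$. By Lemma~\ref{lemma:basic}(b), we get a contradiction once we show that
\begin{equation}\label{eq:inside}
\sco(G[X],\, 4 - \deg_{V(F)}) \,\geq\, |X|.
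\end{equation}
Let $H$ be the subgraph drawn in the closed disk bounded by $F$, and pick $u \in V(F)$. Then
\begin{equation}\label{eq:insidecanvas}
\big(H - u,\ V(F) \setminus \set{u},\ 4 - \deg_{\set{u}}\big)
\end{equation}
is a smaller canvas of weight at least $|X|$, and \eqref{eq:inside} follows.
\end{proof}

\begin{claim}\label{c:chord}
The cycle $\partial G$ has no chord.
\end{claim}
\begin{proof}
A chord divides $G$ into two sides. If one side contains $S$, taking it as $G_1$ gives a forbidden split. So we may assume that $|S| = 3$ and that all chords are incident with $u_2$.

Let $j$ be least such that $u_2v_j \in E(G)$, and suppose that $j \geq 2$. Let $G_1$ and $G_2$ be the sides of this chord containing $u_1$ and $u_3$ respectively. Since $u_3v_j \notin E(G)$, this is a split, with $S_1 = \set{u_1,u_2}$ and $S_2 = \set{v_j,u_2,u_3}$. By the choice of $j$, no outer vertex of $G_2$ outside $S_2$ is adjacent to $u_2$. So $K_2$ is a canvas and the split is forbidden. Hence $u_2v_1 \in E(G)$ and, symmetrically, $u_2v_t \in E(G)$.

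If $t = 1$, then $V(G) = S \cup \set{v_1}$ by Claim~\ref{c:tri}, and $f(v_1)$ is $3$ or $4$. The score of $\del(v_1)$ is then $0$ or $2$, while $\omega(K)$ is $0$ or $1$, a contradiction. So $t \geq 2$. By symmetry, we may assume that $v_1 \in I$ or $v_t \notin I$. Then $(G - u_3, \set{u_1,u_2,v_1}, f)$ is a canvas: a vertex of $I$ adjacent to all of $u_1$, $u_2$, $v_1$ would be $v_t$, and then $v_1v_t$ would be an edge within $I$. This smaller canvas has weight $\omega(K) - \omega(v_1)$. By Claim~\ref{c:tri}, $N(u_3) = \set{u_2,v_1}$, so it describes the situation after $\del(v_1)$. That operation has availability $f(v_1) - 1$ and hence score $\omega(v_1)$, a contradiction.
\end{proof}

\begin{claim}\label{c:deg}
Every outer vertex $v \notin S$ has $\deg(v) > f(v)$.
\end{claim}
\begin{proof}
Otherwise we may apply $\omt(v)$ to $(G-S,f_S)$, with availability $f(v) - \deg(v) + 1$. If $\deg(v) = 2$, its score is $\omega(v)$. In general, $v$ has $\deg(v) - 2$ inner neighbors, and the weight of each rises by $2$ in the canvas $(G-v,S,f)$. For $(f(v),\deg(v)) = (3,3)$, $(4,3)$, $(4,4)$, the score and this rise add up to $2$, $4$, $4$ respectively. The total is at least $\omega(v)$ in every case, a contradiction.
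\end{proof}

By Claims~\ref{c:chord} and \ref{c:deg}, $G$ has an inner vertex. So $\partial G$ has length at least $4$ by Claim~\ref{c:tri}.

\begin{claim}\label{c:near}
Every inner face of $G$ is a triangle.
\end{claim}
\begin{proof}
Let $w_1w_2w_3w_4\ldots$ be a cycle of length at least $4$ bounding an inner face. As $G \neq \partial G$ and $\partial G$ has no chord, we may assume that $w_1$ is inner. If $w_1w_3 \notin E(G)$, draw this edge in the face. Otherwise, the edge $w_1w_3$ and an arc through the face form a closed curve separating $w_2$ from $w_4$. Then $w_2$ and $w_4$ are nonadjacent and one of them is inner, and we draw $w_2w_4$. The new edge has an inner end, so the result is a smaller canvas of the same weight. This contradicts Lemma~\ref{lemma:basic}(a).
\end{proof}

We shall use the following consequence of Claims~\ref{c:tri} and \ref{c:near} without further reference. The neighbors of an inner vertex induce a cycle of length at least $4$, and the neighbors of an outer vertex induce a path.

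\begin{claim}\label{c:four}
A $4$-cycle has at most one vertex in its interior, and such a vertex has degree $4$.
\end{claim}
\begin{proof}
Let $F$ be a $4$-cycle whose interior has vertex set $X \neq \0$. No chord is drawn inside $F$, so the ends of each edge of $F$ have a common neighbor in $X$. If some $u \in V(F)$ has two neighbors in $X$, then the canvas \eqref{eq:insidecanvas} has weight at least $|X| + 2 - 2$, and we finish as in Claim~\ref{c:tri}. Otherwise a single vertex of $X$ is adjacent to all of $F$, and the claim follows from Claim~\ref{c:tri}.
\end{proof}

\begin{claim}\label{c:S}
$|S| = 3$ and $t \geq 2$.
\end{claim}
\begin{proof}
Suppose that $S = \set{u,u'}$, and let $uu'y$ be the inner face on the edge $uu'$. No outer vertex is adjacent to both $u$ and $u'$. Hence $y$ is inner, and $(G - uu', \set{u,y,u'}, f)$ is a smaller canvas of weight $\omega(K) - 3$. It describes the situation after $\del(y)$, which has score $3$. This is a contradiction.

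If $t = 1$, then by Claim~\ref{c:four} there is just one inner vertex $y$, and $v_1 \in I$ by Claim~\ref{c:deg}. Now $\del(v_1)$, $\del(y)$ is a removal sequence, while $\omega(K) = -1$.
\end{proof}

\begin{claim}\label{c:nbrs}
An inner vertex has at most three neighbors on the path $v_0v_1 \ldots v_{t+1}$, and they are consecutive. If there are three, the middle one belongs to $I$ and has degree $3$.
\end{claim}
\begin{proof}
Let $y$ be an inner vertex adjacent to $v_i$ and $v_j$, where $j \geq i+2$. The path $v_iyv_j$ divides $G$ into a side $G_1$ containing $S$ and a side $G_2$. In this split $S_2 = \set{v_i,y,v_j}$, while the weight of $y$ rises from $1$ to $3$ in $K_1$. Therefore $\omega(K_1) + \omega(K_2) = \omega(K)$. As the split is not forbidden, some vertex of $I$ in $G_2$ is adjacent to $v_i$, $y$, and $v_j$. By Claim~\ref{c:chord} it is $v_{i+1} = v_{j-1}$, and by Claim~\ref{c:tri} it has degree $3$.
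\end{proof}

In particular, \emph{an inner vertex has at most one neighbor in $I$}, and no vertex outside $S$ is adjacent to both $u_1$ and $u_3$.

\subsection{Reductions and their gains}

From now on, all operations are applied starting with $(G-S,f_S)$, and degrees refer to $G$. Consider a sequence of $\del$, $\delsave$, and $\omt$ operations removing a set $X$, where $G[X]$ is connected and contains an outer vertex. A surviving vertex $v$ \emphd{loses} $j$ if its value drops by $j$ in total, and we then put $f'(v) \defeq f(v) - j$. We call the sequence a \emphd{reduction} if $f' \geq 2$ and the vertices with $f' = 2$ form an independent set.

All surviving neighbors of $X$ are outer in $G - X$. So, by the remark after Claim~\ref{c:nbrs}, a reduction produces a smaller canvas $K' \defeq (G-X,S,f')$. If $u_3$ has no neighbor outside $S \cup X$, we also \emphd{discard} $u_3$, that is, we drop it from both the graph and $S$. The \emphd{gain} of the reduction is its total score plus $\omega(K') - \omega(K)$. By the choice of $K$,
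\[
\text{\emph{every reduction has negative gain.}}
\]
The gain is at least the sum of the following terms:
\begin{itemize}[itemsep=0pt]
\item the total score minus the total weight of $X$;
\item $+2$, $+1$, or $-1$ for each surviving inner neighbor of $X$ that loses $0$, $1$, or $2$ respectively;
\item $-2$ for each surviving outer vertex that loses $1$;
\item $+2$ if $u_3$ is discarded.
\end{itemize}
Surviving vertices keep nonnegative values because $K'$ is a canvas. Hence legality only has to be checked on $X$.

Call an outer vertex $v \notin S$ \emphd{tight} if $f(v) \leq 3$ and $\deg(v) = f(v) + 1$.

\begin{claim}\label{c:tight}
Every inner neighbor of a tight vertex has degree at least $5$.
\end{claim}
\begin{proof}
Let $y$ be an inner neighbor of degree $4$ of a tight vertex $v_i$. If $v_i \in I$, then $N(y) = \set{v_{i-1},v_i,v_{i+1},p}$, where $p$ is adjacent to $v_{i-1}$ and $v_{i+1}$ but not to $v_i$. By Claim~\ref{c:nbrs}, $p$ is not inner. By Claims~\ref{c:chord} and \ref{c:S}, it is not outer either.

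So $f(v_i) = 3$. By symmetry, we may assume that the neighbors of $y$ are $v_{i-1}$, $v_i$, $y'$, $p$ in cyclic order, with $y'$ inner. Apply $\omt(y)$, $\omt(v_i)$. If $p$ is inner, the gain is at least $-3 + 2 + 2 > 0$. If $p$ is outer, then $\deg(v_{i-1}) = 3$. By Claim~\ref{c:deg} and the previous paragraph, this forces $v_{i-1} = u_3$. Then $u_3$ is discarded, and the gain is again at least $-3+2+2$.
\end{proof}

\subsection{The first vertex of $I$}

\begin{claim}\label{c:first}
Either $v_1 \in I$, or $f(v_1) = 3$ and $v_2 \in I$.
\end{claim}
\begin{proof}
Otherwise $K' \defeq (G - u_3, \set{u_1,u_2}, f - \deg_{\set{u_3}})$ is a smaller canvas with $\sco(K') = \sco(K)$. Only $v_1$ has a smaller weight in $K'$, and by at most $2$. This is offset by the change in $|S|$, so $\omega(K') \geq \omega(K)$, a contradiction.
\end{proof}

Let $a$ be the vertex of $I$ among $v_1$ and $v_2$. Let $z$ and $b$ be the next two vertices of $\partial G$, in this order.

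\begin{claim}\label{c:zb}
$z \notin S$, $f(z) = 3$, and $b \in I$.
\end{claim}
\begin{proof}
Otherwise $\del(a)$ is a reduction, by Claim~\ref{c:chord}. At least one inner vertex loses $1$. If $a$ has a neighbor in $S$, then the score is $2$ and one outer vertex loses $1$, so the gain is at least $2 + 1 - 2$. If not, the score is $3$ and the gain is at least $3 + 1 - 4 = 0$.
\end{proof}

Note that $f_S(z) = 3 > f_S(b)$ and $\deg(z) \geq 4$. Let $y$ be the common neighbor of $a$ and $z$, and let $q$ be the common neighbor of $z$ and $b$. By Claim~\ref{c:nbrs}, the outer neighbors of $y$ are $a$, $z$, the predecessor of $a$ if $\deg(a) = 3$, and possibly $u_2$.

\begin{claim}\label{c:sum}
If $a = v_1$ or $\deg(a) \geq 4$, then $\deg(a) + \deg(z) \leq 8$.
\end{claim}
\begin{proof}
Apply $\delsave(z,b)$, $\del(a)$. The vertex $y$ loses $2$, and its only neighbor in $I$ was $a$. Another $\deg(a) + \deg(z) - 6$ inner vertices lose $1$. If $a = v_2$, then $v_1$ also loses $1$; it is not adjacent to $y$, and its term $-2$ cancels against the score of $\del(a)$. So we have a reduction of gain at least $-2 - 1 + \deg(a) + \deg(z) - 6$.
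\end{proof}

\begin{claim}\label{c:a2}
$a = v_2$.
\end{claim}
\begin{proof}
Suppose that $a = v_1$, so $f_S(a) = 1$. Let $\epsilon \defeq 1$ if $yu_2 \in E(G)$, and $\epsilon \defeq 0$ otherwise. By Claim~\ref{c:sum}, one of $a$, $z$ is tight, so $\deg(y) \geq 5$. There are three cases.

\case{1} $\deg(a) = \deg(z) = 4$.

Let $p$ be the inner neighbor of $a$ other than $y$. If $\epsilon = 0$, apply
\[
\del(a),\quad \delsave(y,z),\quad \omt(z),
\]
with availabilities $2,1,1$. The vertex $p$ loses $2$ and has no neighbor in $I \setminus \set{a}$. The other $\deg(y) - 3 \geq 2$ inner neighbors of $y$ lose $1$. The gain is at least $2 - 3 - 1 + 2 = 0$.

If $\epsilon = 1$, then $p$ lies inside the $4$-cycle $u_2u_3ay$. By Claim~\ref{c:four}, $\deg(p) = 4$ and $N(u_3) = \set{u_2,p,a}$. Apply
\[
\omt(p),\quad \delsave(y,a),\quad \omt(a),\quad \omt(z),
\]
with availabilities $1,2,1,1$. The vertex $q$ loses $1$ and $u_3$ is discarded, so the gain is at least $2 - 4 + 1 + 2 > 0$.

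\smallskip
In the other two cases $\deg(a) = 3$. Then $f_S(y) = 3 - \epsilon$, and $y$ has $\deg(y) - 3 - \epsilon$ inner neighbors. If $\epsilon = 1$, then $N(u_3) = \set{u_2,y,a}$. Consequently, when we remove both $a$ and $y$, the latter with availability $2 - \epsilon$, the score of that operation and the term for discarding $u_3$ add up to $2$.

\case{2} $\deg(a) = 3$ and $\deg(z) = 4$.

Apply $\delsave(y,a)$, $\omt(a)$, $\omt(z)$, with availabilities $2-\epsilon,1,1$. Each inner neighbor of $y$ loses $1$, so the gain is at least $2 - 3 + (\deg(y) - 3 - \epsilon) \geq 0$.

\case{3} $\deg(a) = 3$ and $\deg(z) = 5$.

Let $y$, $p$, $q$ be the inner neighbors of $z$. By Claim~\ref{c:nbrs}, the outer neighbors of $p$ are $z$ and possibly $u_2$. Apply $\delsave(z,b)$, $\del(a)$, $\del(y)$. The last operation has availability $2 - \epsilon$. The vertex $p$ loses $2$, while $q$ and the other inner neighbors of $y$ lose $1$. The gain is at least
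\[
2 - 3 - 1 + 1 + (\deg(y) - 4 - \epsilon) \,=\, \deg(y) - 5 - \epsilon.
\]
Hence $\epsilon = 1$ and $N(y) = \set{u_2,u_3,a,z,p}$. Then $pu_2 \in E(G)$, so $f_S(p) = 3$ and $f_S(y) = 2$. Starting afresh, remove $p$ by $\delsave(p,y)$ if $\deg(p) \geq 5$, and by $\omt(p)$ if $\deg(p) = 4$. Then apply $\omt(y)$, $\omt(a)$, $\omt(z)$ and discard $u_3$. If $\deg(p) \geq 5$, the gain is at least $-4 + (\deg(p) - 3) + 2 \geq 0$. If $\deg(p) = 4$, then $\omt(z)$ has score $2$ and the gain is at least $2 - 4 + 2 = 0$.
\end{proof}

\subsection{The structure around $v_1$}

We now have $f_S(v_1) = f_S(a) = 2$. List the neighbors of $v_1$ in order as
\[
u_3,\ p_1,\ \ldots,\ p_m,\ x,\ a,
\]
where $m \geq 1$ by Claim~\ref{c:deg}. Put $P \defeq \set{p_1,\ldots,p_m}$ and $p \defeq p_m$. By Claim~\ref{c:nbrs}, all outer neighbors of vertices of $P$ lie in $\set{u_2,u_3,v_1}$. In particular, \emph{no vertex of $P$ has a neighbor in $I$}.

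\begin{claim}\label{c:u2}
The vertex $x$ is not adjacent to $u_2$, and $p$ is adjacent to $u_2$ if and only if $m = 1$.
\end{claim}
\begin{proof}
If $xu_2 \in E(G)$, then $P$ lies inside the $4$-cycle $u_2u_3v_1x$. So $m = 1$ and $\deg(p) = 4$. But then $v_1$ is tight, contrary to Claim~\ref{c:tight}.

Suppose that $m = 1$ and $pu_2 \notin E(G)$. Then $f_S(p) = 3$, and $\deg(p) \geq 5$ by Claim~\ref{c:tight}. The reduction $\delsave(p,v_1)$, $\omt(v_1)$ has gain at least $-3 + (\deg(p) - 2) \geq 0$.

Suppose that $m \geq 2$ and $pu_2 \in E(G)$. Claim~\ref{c:four} for the cycle $u_2u_3v_1p$ gives $m = 2$, $\deg(p_1) = 4$, and $N(u_3) = \set{u_2,p_1,v_1}$. Again $f_S(p) = 3$, and $\deg(p) \geq 5$ because $xu_2 \notin E(G)$. Apply $\omt(p_1)$, $\delsave(p,v_1)$, $\omt(v_1)$ and discard $u_3$. The gain is at least $-4 + (\deg(p) - 3) + 2 \geq 0$.
\end{proof}

Thus the outer neighbors of $x$ are $v_1$, $a$, and, if $\deg(a) = 3$, also $z$.

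\begin{claim}\label{c:AB}
One of the following holds \textup{(see Figure~\ref{fig:AB}):}
\[
\textup{(A)}\ \ \deg(a) = 3 \text{ and } \deg(z) \geq 5; \qquad\qquad \textup{(B)}\ \ \deg(a) = \deg(z) = 4.
\]
\end{claim}
\begin{proof}
By Claim~\ref{c:sum}, the only other possibility is $\deg(a) = 3$ and $\deg(z) = 4$. Then $\deg(x) \geq 5$ by Claim~\ref{c:tight}. Apply $\del(v_1)$, $\delsave(x,a)$, $\omt(a)$, $\omt(z)$, with availabilities $3,2,1,1$. Only $p$ loses $2$, and the other $\deg(x) - 4 \geq 1$ inner neighbors of $x$ lose $1$. The gain is at least $5 - 5 - 1 + 1 = 0$.
\end{proof}

Let $c \defeq z$ in case (A) and $c \defeq y$ in case (B). Then $\deg(c) \geq 5$, by Claim~\ref{c:tight} in case (B). The vertices $p$, $v_1$, $a$, $c$ are consecutive neighbors of $x$. Let $r$ be the next one; it is an inner vertex.

\begin{figure}[t]
\centering
\begin{tikzpicture}[w/.style={circle,draw,fill=white,inner sep=0pt,minimum size=16pt,font=\small},
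k/.style={w,fill=black,text=white}]
\begin{scope}
\node[w,rectangle] (u) at (0,0) {$u_3$}; \node[w] (v) at (1.3,0) {$v_1$};
\node[k] (a) at (2.6,0) {$a$}; \node[w] (z) at (3.9,0) {$z$}; \node[k] (b) at (5.2,0) {$b$};
\node[w] (p1) at (0.4,-1.1) {$p_1$}; \node[w] (p) at (1.5,-1.8) {$p$};
\node[w] (x) at (2.6,-1.1) {$x$}; \node[w] (r) at (3.7,-1.8) {$r$}; \node[w] (q) at (4.8,-1.1) {$q$};
\draw[thick] (u)--(v)--(a)--(z)--(b);
\draw (u)--(p1)--(v)--(p)--(x)--(r)--(z)--(q)--(b) (v)--(x)--(z) (a)--(x);
\draw[dashed] (p1)--(p) (p)--(r) (r)--(q);
\node at (2.6,-2.7) {(A): $c = z$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\node[w,rectangle] (u) at (0,0) {$u_3$}; \node[w] (v) at (1.3,0) {$v_1$};
\node[k] (a) at (2.6,0) {$a$}; \node[w] (z) at (3.9,0) {$z$}; \node[k] (b) at (5.2,0) {$b$};
\node[w] (p1) at (0.2,-1.1) {$p_1$}; \node[w] (p) at (1.1,-1.8) {$p$};
\node[w] (x) at (2.05,-1) {$x$}; \node[w] (y) at (3.25,-1) {$y$};
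\node[w] (r) at (2.65,-2) {$r$}; \node[w] (q) at (4.6,-1) {$q$};
\draw[thick] (u)--(v)--(a)--(z)--(b);
\draw (u)--(p1)--(v)--(p)--(x)--(y)--(q)--(b) (v)--(x)--(a)--(y)--(z)--(q) (x)--(r)--(y);
\draw[dashed] (p1)--(p) (p)--(r) (r) to[bend right=20] (q);
\node at (2.6,-2.7) {(B): $c = y$};
\end{scope}
\end{tikzpicture}
\caption{The two remaining configurations. Black vertices belong to $I$. Dashed lines are paths, and $p_1 = p$ if $m = 1$.}\label{fig:AB}
\end{figure}

In the final step $r$ may lose $2$, so we need to know that it has no neighbor in $I$. In case (B) this does not follow from Claim~\ref{c:nbrs}. We show that such a neighbor would allow us to cut the graph at no cost.

\begin{claim}\label{c:r}
We have $\deg(x) \geq 5$ and $cu_2 \notin E(G)$, and $r$ has no neighbor in $I \cup \set{u_1}$.
\end{claim}
\begin{proof}
In case (A), the vertex $r$ is adjacent to $z$ but to neither $a$ nor $b$, and the three statements follow from Claims~\ref{c:tight}, \ref{c:chord}, and \ref{c:nbrs}. Assume (B), and apply
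\[
\delsave(z,b),\quad \del(a),\quad \del(v_1).
\]
The last two operations have availability $2$, so the score is at least $4$. The vertices $x$ and $y$ lose $2$, and the $m+1$ vertices of $P \cup \set{q}$ lose $1$. Let $K' = (G',S,f')$ be the resulting triple. The graph $G'$ is bounded by the cycle $u_1u_2u_3p_1 \ldots p_m x y q v_4 \ldots v_t$. The triple $K'$ fails to be a canvas only because $f' = 2$ at both ends of the edge $xy$. Define $\sco(K')$ and $\omega(K')$ as for a canvas. Then
\[
\omega(K') \,=\, \omega(K) - 4 - 2 + (m+1) \,\geq\, \omega(K) - 4,
\]
and hence $\sco(K') < \omega(K')$. We contradict this inequality if one of the three statements fails. All canvases used below are smaller than $K$. Note that $x$ is the only neighbor of $y$ with $f' = 2$.

If $\deg(x) = 4$, then $x$ has two neighbors in $G'$. Apply $\omt(x)$. What remains is a canvas of weight at least $\omega(K')$, a contradiction.

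If $yu_2 \in E(G)$, then $f'_S(y) = 1$, and $\del(y)$ has score $2$. The chord $yu_2$ divides $G'$ into two sides, which form canvases with the sets $\set{u_1,u_2,y}$ and $\set{u_3,u_2,y}$ in the role of $S$. Here we use that $xu_2 \notin E(G)$. Their weights add up to $\omega(K') - 2$, so $\sco(K') \geq \omega(K')$.

Finally, suppose that $r$ has a neighbor $w \in I \cup \set{u_1}$. As $r$ is not adjacent to $a$, we have $w \in \set{v_4,\ldots,v_{t+1}}$. Since $\deg(x), \deg(y) \geq 5$, the vertex $r$ is adjacent to neither $v_1$ nor $z$, so it is inner in $G'$. The path $yrw$ divides $G'$ into a side $G_1$ containing $S$ and $x$, and a side $G_2$ containing $q$. In $G_1$ the only neighbors of $y$ are $x$ and $r$, so $y$ can be omitted there. Both
\[
L_1 \defeq (G_1 - y,\ S,\ f') \qquad\text{and}\qquad L_2 \defeq (G_2,\ \set{y,r,w},\ f')
\]
are canvases. The weight of $y$ is $0$, and that of $r$ rises by $2$ in $L_1$. Thus $\omega(L_1) + \omega(L_2) \geq \omega(K')$. Parts (b) and (c) of Lemma~\ref{lemma:basic} now give $\sco(K') \geq \sco(L_1) + \sco(L_2) \geq \omega(K')$.
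\end{proof}

\subsection{The final reduction}

Let $Q$ be the set of inner neighbors of $c$ other than $x$. Then $r \in Q$ and $|Q| = \deg(c) - 3 \geq 2$. Also $P \cap Q = \0$, since for $w \in P \cap Q$ the $4$-cycle $v_1acw$ would have $x$ in its interior, contrary to Claims~\ref{c:four} and \ref{c:r}. We begin with the following operations:
\begin{align*}
\text{in case (A):}&\quad \delsave(z,b),\ \del(a),\ \del(v_1);\\
\text{in case (B):}&\quad \del(v_1),\ \del(a),\ \delsave(y,z),\ \omt(z).
\end{align*}
In case (A) the availabilities are at least $1,2,2$, and the removed weight is $4$. In case (B) they are $3,2,1,1$, and the removed weight is $5$. So in both cases the score covers the removed weight. In both cases $x$ now has value $1$, each vertex of $P \cup Q$ has lost $1$, and no other value has changed.

We count $+1$ for each vertex of $P \cup Q$, which gives a running total of at least $m + 2$. If such a vertex is later removed or loses a second unit, we subtract $2$. Removing $x$ costs $1$. The remaining neighbors of $x$ form an induced path from $p$ to $r$ on $\deg(x) - 3$ inner vertices, and only the ends of this path belong to $P \cup Q$. Recall that no vertex of $P \cup \set{r}$ has a neighbor in $I$.

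\case{1} $\deg(x) \geq 6$.

Apply $\del(x)$, with score $2$. The nonadjacent vertices $p$ and $r$ lose a second unit, and at least one more inner vertex loses $1$. The gain is at least $(m+2) + 2 - 1 - 4 + 1 > 0$.

\case{2} $\deg(x) = 5$ and $m = 1$.

By Claim~\ref{c:u2}, $N(u_3) = \set{u_2,p,v_1}$, and the current value of $p$ is $1$. Apply $\del(x)$, with score $2$. Let $X$ be the set removed so far, and let $f'$ be $f$ minus the losses so far. Now apply $\del(p)$. The resulting situation is described by
\[
K' \,\defeq\, (G - X - u_3,\ \set{u_1,u_2,p},\ f').
\]
This is a smaller canvas, since the only neighbor of $p$ with $f' = 2$ is $r$, and $ru_1 \notin E(G)$. Accounting for $x$, $p$, and $r$, we see that the total score plus $\omega(K') - \omega(K)$ is at least $3 + 2 - 1 - 2 - 2 = 0$. Hence $\sco(K) \geq \omega(K)$.

\case{3} $\deg(x) = 5$ and $m \geq 2$.

If one of $p$, $r$ has degree $4$ in $G$, omit it and then omit $x$. The gain is at least $(m+2) - 2 - 1 > 0$. So both have degree at least $5$. By Claim~\ref{c:u2}, the only outer neighbor of $p$ is $v_1$, and so the current value of $p$ is $3$. Apply $\delsave(p,x)$, with score $2$, and then $\omt(x)$.

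The vertices $p_{m-1}$, $v_1$, $x$, $r$ are consecutive neighbors of $p$. As $\deg(p) \geq 5$, the vertices $p_{m-1}$ and $r$ are nonadjacent, and $p$ has at least one further neighbor. No such neighbor $w$ belongs to $P$. Nor does it belong to $Q$, for then the $4$-cycle $pxcw$ would separate $r$ from the outer vertex $a$, and $r$ would have degree $4$ by Claim~\ref{c:four}. Hence exactly $p_{m-1}$ and $r$ lose a second unit, and we have a reduction. Its gain is at least
\[
(m+2) + 2 - 1 - 2 - 4 + 1 \,=\, m - 2 \,\geq\, 0.
\]

Each case gives a contradiction, and Theorem~\ref{thm:inductive} is proved. \qed

\section{Proof of Theorem~\ref{thm:upper}}

Take $k$ copies of the icosahedron, each with two disjoint faces marked. Glue the second marked triangle of each copy to the first marked triangle of the next. The result is a planar graph $G_k$ with $n = 9k+3$ vertices and $3n-6$ edges, in which every vertex belongs to at most two copies.

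Fix a removal sequence for $(G_k,f)$, where $f$ takes values in $\set{3,4}$. If $u$ saves $w$, the \emphd{price} $\pi(u)$ is $1$ plus the value of $w$ at that moment. If $u$ is removed by $\del$, put $\pi(u) \defeq 0$.

We may assume that no price equals $1$ (compare \cite[\S2]{HWWZZ}). Indeed, suppose that $u$ saves a vertex $w$ of value $0$. From then on, every neighbor removed before $w$ must save $w$, and $w$ itself is removed by $\del$. Move $\del(w)$ to just before the removal of $u$, and replace these saves by $\del$ operations. No availability decreases, so this is a removal sequence with fewer saves.

Let $d(v)$ be the number of neighbors removed before $v$, and let $s(v)$ be the number of them that save $v$. Let $h$ be the number of vertices of price at least $3$. We have $\sum_v \pi(v) \geq 2\sum_v s(v) + h$, and therefore
\begin{align}
\av(v) \,&=\, f(v) + 1 - d(v) + s(v) - \pi(v), \label{eq:av}\\
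\sum_v \av(v) \,&\leq\, \sum_v (f(v) + 1) - (3n-6) - \sum_v s(v) - h. \label{eq:sum}
\end{align}

Put $j(v) \defeq \max\set{0,\, d(v) + \pi(v) - 3}$. For a copy $H$ containing $v$, let $d_H(v)$ count the earlier neighbors of $v$ in $H$, and put $j_H(v) \defeq \max\set{0,\, d_H(v) + \delta(v) - 3}$. Here $\delta(v) \defeq 1$ if $v$ saves a vertex, and $\delta(v) \defeq 0$ otherwise. A vertex lying in two copies has only two neighbors that lie in both, and $\pi(v) \geq 2\delta(v)$. It follows that
\begin{equation}\label{eq:j}
j(v) \,\geq\, \sum_{H \ni v} j_H(v).
\end{equation}

Let $w_1$, $w_2$, $w_3$ be the last, second to last, and third to last vertices of a copy $H$ to be removed. Since $H$ is $5$-regular, $j_H(w_1) \geq 2$ and $j_H(w_2) \geq 1$. Call $H$ \emphd{special} if $j_H(w_2) = 1$ and $j_H(w_3) = 0$.

\begin{claim}\label{c:special}
There are at most $h$ special copies.
\end{claim}
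\begin{proof}
In a special copy $H$, both $w_2$ and $w_3$ are adjacent to $w_1$ and are removed by $\del$. So every vertex of $H$ that saves $w_1$ does so while $w_1$ has value at least $2$, and it has price at least $3$. Such a vertex exists, since $w_1$ has five earlier neighbors in $H$. If $w_1$ is last in two special copies, then it has eight earlier neighbors, at least four of which save it. As a vertex saves at most one neighbor, the special copies can be assigned distinct vertices of price at least $3$.
\end{proof}

To prove (i), let $f = 4$. Every integer $\ell \geq 2$ satisfies $\ell \leq 2\,(3/2)^{\ell-2}$, and for $\ell = 1$ this holds with an extra factor $3/4$ on the right. Let $\lambda(v) \defeq 3/4$ if $\av(v) = 1$, and $\lambda(v) \defeq 1$ otherwise. By \eqref{eq:sum},
\[
\prod_v \av(v) \,\leq\, 2^n \Big(\frac32\Big)^{6} \Big(\frac23\Big)^{h} \prod_v \lambda(v) \Big(\frac23\Big)^{s(v)}.
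\]
Define $g(0) \defeq 1$ and $g(i) \defeq (3/4)(2/3)^{i-1}$ for $i \geq 1$. If $j(v) \geq 1$, then $\av(v) = 2 + s(v) - j(v)$ by \eqref{eq:av}. So either $s(v) = j(v) - 1$ and $\av(v) = 1$, or $s(v) \geq j(v)$. Thus $\lambda(v)(2/3)^{s(v)} \leq g(j(v))$ for every $v$.

The function $g$ is decreasing and satisfies $g(i+i') \leq g(i)g(i')$. By \eqref{eq:j}, we may therefore replace $\prod_v g(j(v))$ by $\prod_H \prod_{v \in H} g(j_H(v))$. A copy that is not special contributes at most $\max\set{g(2)^2,\, g(2)g(1)^2} = 9/32$. By Claim~\ref{c:special}, each special copy can be given one of the $h$ factors $2/3$, and it then contributes at most $(2/3)\,g(2)g(1) = 1/4$. Hence
\[
\prod_v \av(v) \,\leq\, 2^{9k+3} \Big(\frac32\Big)^{6} \Big(\frac{9}{32}\Big)^{k} \,<\, 92 \cdot 144^k.
\]

To prove (ii), let $f = 4 - \mathbf{1}_R$ and $N \defeq n - |R|$. The sum of $j_H$ over a copy is at least $3$, and it is at least $4$ unless the copy is special. So $\sum_v j(v) + h \geq 4k$. From \eqref{eq:av} we get $s(v) \geq j(v) - (f(v) - 3)$, and hence $\sum_v s(v) + h \geq 4k - N$. Now \eqref{eq:sum} gives
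\[
n \,\leq\, \sum_v \av(v) \,\leq\, (4n + N) - (3n - 6) - (4k - N).
\]
Thus $N \geq 2k - 3$, that is, $|R| \leq 7k + 6$. \qed

\begin{thebibliography}{99}\small

\bibitem{BL} A. Bernshteyn and E. Lee, \emph{Weak degeneracy of graphs}, J. Graph Theory \textbf{103} (2023), 607--634.

\bibitem{BLS} A. Bernshteyn, E. Lee, and E. Smith-Roberge, \emph{Weak degeneracy of planar graphs}, arXiv:2406.02792 (2024).

\bibitem{BiL} G. D. Birkhoff and D. C. Lewis, \emph{Chromatic polynomials}, Trans. Amer. Math. Soc. \textbf{60} (1946), 355--451.

\bibitem{BGGSZ} B. Bosek, J. Grytczuk, G. Gutowski, O. Serra, and M. Zaj\k{a}c, \emph{Graph polynomials and group coloring of graphs}, European J. Combin. \textbf{102} (2022), 103505.

\bibitem{DaS} E. Davies and E. Smith-Roberge, \emph{Local weak degeneracy of planar graphs}, arXiv:2504.21821 (2025).

\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

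\bibitem{DLM} Z. Dvo\v{r}\'ak, B. Lidick\'y, and B. Mohar, \emph{$5$-choosability of graphs with crossings far apart}, J. Combin. Theory Ser. B \textbf{123} (2017), 54--96.

\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, \emph{Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths $4$ to $8$}, J. Combin. Theory Ser. B \textbf{129} (2018), 38--54.

\bibitem{DvS} Z. Dvo\v{r}\'ak and E. Smith-Roberge, \emph{Weak degeneracy with availability for planar graphs}, arXiv:2611.25850 (2026).

\bibitem{HWWZZ} M. Han, T. Wang, J. Wu, H. Zhou, and X. Zhu, \emph{Weak degeneracy of planar graphs and locally planar graphs}, Electron. J. Combin. \textbf{30}(4) (2023), \#P4.18.

\bibitem{PS} L. Postle and E. Smith-Roberge, \emph{Exponentially many correspondence colourings of planar and locally planar graphs}, arXiv:2309.17291 (2023).

\bibitem{Tho94} C. Thomassen, \emph{Every planar graph is $5$-choosable}, J. Combin. Theory Ser. B \textbf{62} (1994), 180--181.

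\bibitem{Tho07} C. Thomassen, \emph{Exponentially many $5$-list-colorings of planar graphs}, J. Combin. Theory Ser. B \textbf{97} (2007), 571--583.

\bibitem{Voigt} M. Voigt, \emph{List colourings of planar graphs}, Discrete Math. \textbf{120} (1993), 215--219.

\bibitem{Wagner} K. Wagner, \emph{\"Uber eine Eigenschaft der ebenen Komplexe}, Math. Ann. \textbf{114} (1937), 570--590.

\end{thebibliography}

\end{document}
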